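\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb R}
\numberwithin{equation}{section}

\title[A short proof of uniqueness]{A short proof of the uniqueness of positive radial
solutions of a weighted $p$-Laplace equation in the superlinear case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 35A02, 34B40}
\keywords{ground states, uniqueness, $p$-Laplacian, monotone separation}

\begin{document}

\begin{abstract}
We study nonnegative radial solutions of
\[
-\Delta_p u=K(|x|)f(u),\qquad n>p>1,
\]
that vanish at infinity in $\RR^n$ or on the boundary of a ball. Garc\'{\i}a-Huidobro and
Henao proved uniqueness when $p+rK'/K$ is positive and nonincreasing, and $f$ is
nonpositive up to a point $u_0$, beyond which it is positive and superlinear with $uf'/f$
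nonincreasing. We give a short, self-contained proof under the same hypotheses. It
compares two arbitrary solutions at points where their logarithmic slopes $-ru'/u$ agree,
and uses neither the linearized equation nor a shooting argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

The uniqueness question for radial ground states of $\Delta_pu+f(u)=0$, where
$\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, has a long history. It includes
\cite{Co,PeS,MS,Kw,CL,M,CEF} for $p=2$ and \cite{PuS,ST,PZZ} for general $p$. Equations
with radial weights were treated in \cite{PGMS} for sublinear $f$, and in \cite{CG} for
superlinear $f$ and $p=2$. Garc\'{\i}a-Huidobro and Henao \cite{GH} then proved uniqueness
in the superlinear case for
\begin{equation}\label{pde}
-\Delta_pu=K(|x|)f(u),\qquad n>p>1,
\end{equation}
both for radial ground states in $\RR^n$ and for positive radial solutions of the Dirichlet
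problem in a ball. The purpose of this note is to give a simpler proof of their result.

The hypotheses are those of \cite{GH}. The weight $K\in C^1(0,\infty)$ is positive, and
\begin{enumerate}
\item[$(K_1)$] $\kappa(r):=p+rK'(r)/K(r)$ is positive and nonincreasing in $(0,\infty)$.
\end{enumerate}
For the nonlinearity there is a number $u_0>0$ such that
\begin{enumerate}
\item[$(f_1)$] $f(0)=0$, $f\le0$ and $f\not\equiv0$ in $(0,u_0)$, and $f>0$ in $(u_0,\infty)$;
\item[$(f_2)$] $f\in C[0,\infty)$, and $f$ is locally Lipschitz in $[u_0,\infty)$;
\item[$(f_3)$] $(s-u_0)f'(s)\ge(p-1)f(s)$ for $s\in D$;
\item[$(f_4)$] $sf'(s)/f(s)$ is nonincreasing in $D$.
\end{enumerate}
Here $D$ is the set of points of $(u_0,\infty)$ at which $f$ is differentiable.

Let $\phi_p(s)=|s|^{p-2}s$. For radial functions, both problems can be written as
\begin{equation}\label{ode}
\begin{gathered}
-(r^{n-1}\phi_p(u'))'=r^{n-1}K(r)f(u),\qquad u\ge0,\qquad 0<r<L,\\
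\lim_{r\to0}r^{n-1}\phi_p(u'(r))=0,\qquad \lim_{r\to L}u(r)=0,
\end{gathered}
\end{equation}
where $L=\infty$ for ground states, and $L$ is the radius of the ball in the Dirichlet case.
We require $u\in C[0,L)\cap C^1(0,L)$ and $r^{n-1}\phi_p(u')\in C^1(0,L)$. This class
contains the solutions considered in \cite{GH}, which are $C^1$ up to the origin with
$u'(0)=0$. The next two statements therefore contain Theorems 1.1 and 1.2 of that paper.

\begin{thm}\label{main1}
Let $n>p>1$, and let $(K_1)$ and $(f_1)$--$(f_4)$ hold. Then any two nontrivial solutions of
\eqref{ode} with $L=\infty$ coincide.
\end{thm}

\begin{thm}\label{main2}
Under the same hypotheses, for each $L\in(0,\infty)$, any two nontrivial solutions of
\eqref{ode} coincide.
\end{thm}

The proof in \cite{GH} uses the shooting method of Coffman and Kwong. It first shows that
solutions are differentiable with respect to $u(0)$, which is delicate because the operator
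degenerates at the origin. It then counts the zeros of the solution of the linearized
equation, deduces that solutions with nearby initial values separate, and makes this global
by openness and continuation arguments. Later treatments of related weighted problems
\cite{CGH,Ko} also go through the linearized equation. Direct comparisons of two solutions,
based on Pohozaev-type functionals, are known for $K\equiv1$ \cite{ST} and for power
nonlinearities \cite{SW}.

We take the logarithmic slope $z=-ru'/u$ as the independent variable. At equal values of
$z$, hypotheses $(K_1)$ and $(f_4)$ yield a first order differential inequality, which shows
that the ratio of the higher solution to the lower one cannot decrease
(Proposition~\ref{slope}). This orders any two solutions, however far apart their initial
values are, so the linearization and the continuation are no longer needed. We are not
aware of an earlier use of this comparison. Below the level $u_0$, we replace the auxiliary
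functional of \cite{GH} by the subtraction of two first order equations.

The other ingredients are known, and we prove them in the form needed. The division of the
argument at the level $u_0$, and the quantities compared there, come from \cite{CEF,CG,GH}.
The monotonicity of $z$ goes back to Kwong \cite{Kw}, and our proof of it condenses that of
\cite[Lemma 3.1]{GH}. Inverse functions were used in \cite{PeS}, and the functions
$W_2-W_1$ and $t_2/t_1$ of Section~\ref{basic} appear in \cite{ST}; see also \cite{PZZ}.
The variables $z$ and $\sigma$ below are Milne's homology invariants \cite{Ch}; see
\cite{BG} for the $p$-Laplacian, and \cite{CJ} for a phase space proof of Kwong's theorem
that uses the variational equation. Proposition~\ref{radius} is a Sturm-type comparison,
proved by the best-multiple device of \cite{Kr}.

Section~\ref{prelim} fixes the notation and describes the shape of a solution.
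Section~\ref{basic} contains two monotonicity results, one on each side of $u_0$. In
Section~\ref{sep} we compare two solutions and prove the theorems.
Section~\ref{remarks} has remarks and examples, and the appendix checks that a solution is
determined by its value at the origin.

\section{Preliminary results}\label{prelim}

From now on, a \emph{solution} is a nontrivial solution of \eqref{ode} for some
$L\in(0,\infty]$. We put $m=n-p>0$, $p'=p/(p-1)$, and
\[
k(r)=r^pK(r),\qquad g(s)=\frac{f(s)}{s^{p-1}},\qquad
\gamma(s)=\frac{sg'(s)}{g(s)}=\frac{sf'(s)}{f(s)}-(p-1)\quad(s\in D).
\]
Then $rk'/k=\kappa$. By $(f_3)$ and $(f_4)$, $\gamma$ is positive and nonincreasing, as is
$\kappa$. In particular $k$ is strictly increasing, and so is $g$ in $(u_0,\infty)$. For
$0<\theta<1$ we have
$k(\theta r)/k(r)=\exp\bigl(-\int_\theta^1\kappa(\tau r)\,d\tau/\tau\bigr)$, and likewise
for $g$ when $\theta s>u_0$. Hence
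\begin{equation}\label{ratio}
\frac{k(\theta r)}{k(r)}\ \text{ and }\ \frac{g(\theta s)}{g(s)}
\ \text{ are less than $1$, and nondecreasing in $r$ and in $s$.}
\end{equation}
The same formula gives $k(\theta)\le k(1)\theta^{\kappa(1)}$, so $k(0^+)=0$.

Given a solution $u$, set $w=-ru'$. The equation becomes
\begin{equation}\label{flux}
(r^m\phi_p(w))'=r^{m-1}k(r)f(u),
\end{equation}
and integration from the origin gives
\begin{equation}\label{int}
\phi_p(w(r))=\int_0^1\theta^{m-1}k(\theta r)f(u(\theta r))\,d\theta .
\end{equation}
Thus $|w|^{p-1}=O(k)$ as $r\to0$, so both $w$ and $|w|^p/k$ tend to $0$. We set $w(0)=0$.

\begin{lem}\label{shape}
Every solution satisfies $\alpha:=u(0)>u_0$. Moreover, there is $R\in(0,L]$ such that
$u'<0$ in $(0,R)$, $u(r)\to0$ as $r\to R$, and $u\equiv0$ in $[R,L)$.
\end{lem}

\begin{proof}
Let $F(s)=\int_0^sf$ and $E=|w|^p/(p'k)+F(u)$, with $E(0)=F(\alpha)$. Since
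$|w|^p=|\phi_p(w)|^{p'}$ is $C^1$ in $(0,L)$, \eqref{flux} gives
\[
rE'=-\Bigl(m+\frac{\kappa}{p'}\Bigr)\frac{|w|^p}{k}\le0 .
\]
As $E\ge F(u)\to0$ when $r\to L$, we have $E\ge0$. Suppose that $w(a)=0$ and $u(a)\le u_0$
for some $a\in[0,L)$. Then $E(a)=F(u(a))\le0$, so $E\equiv0$ in $[a,L)$. It follows that
$w\equiv0$, and hence $u\equiv0$, in $[a,L)$.

Taking $a=0$ shows that $\alpha>u_0$. By \eqref{int}, $w>0$ in a maximal interval $(0,R)$.
If $R=L$ we are done. If $R<L$, then $r^m\phi_p(w)$ vanishes at $R$ with nonpositive
derivative. So $u(R)\le u_0$ by \eqref{flux}, and we may take $a=R$.
\end{proof}

Let $t:(0,\alpha]\to[0,R)$ be the inverse of $u$, and let $W(s)=w(t(s))$. In $(0,\alpha)$
both functions are positive, and \eqref{flux} is equivalent to
\begin{equation}\label{sys}
\frac{t'}{t}=-\frac1W,\qquad (p-1)W'=m-\frac{k(t)f(s)}{W^{p-1}} .
\end{equation}
In particular $(p-1)W'\ge m$ in $(0,u_0)$, and therefore
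\begin{equation}\label{end}
(p-1)W(u_0)\ge mu_0 .
\end{equation}

When two solutions $u_1,u_2$ are compared, the objects attached to $u_i$ carry the index
$i$. The following standard fact is proved in the appendix.

\begin{lem}\label{ivp}
If $\alpha_1=\alpha_2$, then $R_1=R_2$ and $u_1\equiv u_2$ in $[0,R_1)$.
\end{lem}

\section{Basic monotonicity results}\label{basic}

Below $u_0$ we use the height $s$ as the independent variable, and show that an ordering of
two solutions at $s=u_0$ persists down to $s=0$. Above $u_0$ we show that the slope
$-ru'/u$ can serve as the independent variable.

\subsection{The solutions below $u_0$}

\begin{prop}\label{below}
Suppose that two solutions satisfy $t_2(u_0)\le t_1(u_0)$ and $W_2(u_0)>W_1(u_0)$. Then
$R_2<R_1$, and $u_2'(r)$ stays away from $0$ as $r\uparrow R_2$.
\end{prop}

\begin{proof}
Let $\delta=W_2(u_0)-W_1(u_0)$, and let $(a,u_0]$, $a\ge0$, be the largest interval in which
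$W_2>W_1$. In this interval \eqref{sys} gives
\begin{equation}\label{tt}
\Bigl(\log\frac{t_2}{t_1}\Bigr)'=\frac1{W_1}-\frac1{W_2}>0 ,
\end{equation}
so $t_2\le t_1$. Since $f\le0$ there and $k$ is increasing,
\[
(p-1)(W_2-W_1)'=|f(s)|\Bigl(\frac{k(t_2)}{W_2^{p-1}}-\frac{k(t_1)}{W_1^{p-1}}\Bigr)\le0 .
\]
Hence $W_2-W_1\ge\delta$ in $(a,u_0]$, which forces $a=0$. From $W_2\ge\delta$ and
\eqref{sys} we get $R_2=t_2(0^+)<\infty$, and $|u_2'|\ge\delta/R_2$ just to the left of
$R_2$. Finally, by \eqref{tt}, the limit of $t_2/t_1$ at $s=0$ is less than $1$. So
$R_2<R_1$.
\end{proof}

\subsection{The solutions above $u_0$}

Let $u$ be a solution and $r_0=t(u_0)$. In $(0,r_0)$ define
\begin{equation}\label{vars}
z=\frac wu,\qquad \sigma=\frac{k(r)f(u)}{w^{p-1}}=\frac{k(r)g(u)}{z^{p-1}},\qquad
\psi=\sigma+(p-1)z-m .
\end{equation}
By \eqref{flux},
\begin{equation}\label{zeq}
(p-1)rw'=(\sigma-m)w,\qquad (p-1)rz'=z\psi .
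\end{equation}

\begin{lem}\label{kwong}
We have $\psi>0$, and hence $z'>0$, in $(0,r_0)$.
\end{lem}

\begin{proof}
For $s>u_0$ let $F_0(s)=\int_{u_0}^sf$ and
\[
H(s)=\frac{pF_0(s)}{sf(s)}=p\int_{u_0/s}^1\theta^{p-1}\frac{g(\theta s)}{g(s)}\,d\theta .
\]
By \eqref{ratio}, $H$ is nondecreasing and $0<H<1$. Consider the Pohozaev function
\[
P=r^mw^{p-1}\bigl((p-1)w-mu\bigr)+p\,r^mkF_0(u).
\]
We have $P(0^+)=0$, and $P(r_0)\ge0$ by \eqref{end}. Using \eqref{flux} and the identity
$r((p-1)w-mu)'=\sigma w$, we find
\begin{align*}
rP'&=r^mkf(u)(pw-mu)+p\,r^mk\bigl((m+\kappa)F_0(u)-f(u)w\bigr)\\
&=r^mk\,uf(u)\bigl[(m+\kappa)H(u)-m\bigr].
\end{align*}
The bracket is nonincreasing in $r$, so $P'$ can change sign only from positive to negative.
Thus $P\ge0$ in $(0,r_0)$, and
\[
0\le\frac{P}{r^muw^{p-1}}=(p-1)z-m+H(u)\sigma<\psi .\qedhere
\]
\end{proof}

\section{Monotone separation and proof of the main theorems}\label{sep}

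We now show that the hypotheses of Proposition~\ref{below} hold whenever
$\alpha_1<\alpha_2$. The first step is the central one.

\begin{prop}\label{slope}
If $\alpha_1<\alpha_2$, then $W_2(s)>W_1(s)$ for all $s\in[u_0,\alpha_1)$.
\end{prop}

\begin{proof}
By Lemma~\ref{kwong}, the slope of $u_i$ increases from $0$ to $W_i(u_0)/u_0$ while $u_i$
decreases from $\alpha_i$ to $u_0$. Let $\rho_i(z)$ be the radius at which this slope equals
$z$, and let $U_i(z)=u_i(\rho_i(z))$. We regard $\sigma_i$ and $\psi_i$ as functions of $z$
too. By \eqref{zeq},
\begin{equation}\label{zsys}
\frac{\rho_i'}{\rho_i}=\frac{p-1}{z\psi_i},\qquad \frac{U_i'}{U_i}=-\frac{p-1}{\psi_i},
\qquad \psi_2-\psi_1=\sigma_2-\sigma_1 .
\end{equation}
Let $I=(0,\bar z)$ be the largest interval in which $U_2>U_1>u_0$. We claim that the locally
Lipschitz function
\[
\eta=\log\frac{\sigma_2}{\sigma_1}=\log\frac{k(\rho_2)\,g(U_2)}{k(\rho_1)\,g(U_1)}
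\]
is nonnegative in $I$.

Suppose not, and let $(a,b)$ be a component of $\{z\in I:\eta(z)<0\}$. In $(a,b)$ we have
$0<\psi_2<\psi_1$. We also have $\rho_2<\rho_1$, because $g(U_2)>g(U_1)$ and $k$ is
increasing. Put
\[
A_i=\frac{\kappa(\rho_i)}{z}-\gamma(U_i).
\]
Since $\kappa$ and $\gamma$ are nonincreasing, $A_2\ge A_1$. By \eqref{zsys}, almost
everywhere in $(a,b)$,
\begin{equation}\label{key}
\eta'=(p-1)\Bigl(\frac{A_2}{\psi_2}-\frac{A_1}{\psi_1}\Bigr)
\ge(p-1)A_1\Bigl(\frac1{\psi_2}-\frac1{\psi_1}\Bigr).
\end{equation}

If $a>0$, then $\eta(a)=0$. Just to the right of $a$, the function $A_1$ is bounded and
\[
0<\frac1{\psi_2}-\frac1{\psi_1}=\frac{\sigma_1(1-e^{\eta})}{\psi_1\psi_2}
\le\frac{\sigma_1}{\psi_1\psi_2}\,|\eta| .
\]
So $\eta'\ge C\eta$ there for some constant $C$. Then $e^{-Cz}\eta$ is nondecreasing, which
contradicts $\eta<0$.

If $a=0$, then $A_1>0$ for small $z$, because $\kappa(\rho_1)\ge\kappa(1)>0$ and
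$\gamma(U_1)$ is bounded as $z\to0$. By \eqref{key}, $\eta$ is increasing near $0$, so
$\eta(0^+)\in[-\infty,0)$. On the other hand, \eqref{int} and the continuity of $f(u_i)$ at
the origin give, as $z\to0$,
\[
\frac1{\sigma_i}=(1+o(1))\Lambda(\rho_i),\qquad\text{where}\quad
\Lambda(r)=\int_0^1\theta^{m-1}\frac{k(\theta r)}{k(r)}\,d\theta .
\]
By \eqref{ratio}, $\Lambda$ is nondecreasing. Since $\rho_2<\rho_1$, we get
$\eta(0^+)\ge0$, again a contradiction. This proves the claim.

Thus $\psi_2\ge\psi_1$ in $I$, and \eqref{zsys} shows that $U_2/U_1$ is nondecreasing. Hence
$U_2/U_1\ge\alpha_2/\alpha_1>1$ in $[0,\bar z]$, and the maximality of $I$ forces
$U_1(\bar z)=u_0$. Given $s\in[u_0,\alpha_1)$, let $z=W_1(s)/s\in(0,\bar z]$. Then
$U_2(z)>U_1(z)=s$, so $u_2$ reaches the height $s$ at a slope larger than $z$. This says
that $W_2(s)>W_1(s)$.
\end{proof}

\begin{prop}\label{radius}
If $\alpha_1<\alpha_2$, then $t_2(u_0)\le t_1(u_0)$.
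\end{prop}

\begin{proof}
Suppose that $t_2(u_0)>t_1(u_0)=:r_*$. By Proposition~\ref{slope}, \eqref{tt} holds in
$[u_0,\alpha_1)$, so $t_2>t_1$ there. Hence $u_2>u_1$ in $[0,r_*]$. Let $v_i=u_i-u_0$. Since
$v_2(r_*)>0=v_1(r_*)$, the quotient $v_2/v_1$ attains a minimum $\lambda>1$ in $[0,r_*)$.

By $(f_3)$, $f(s)/(s-u_0)^{p-1}$ is nondecreasing for $s>u_0$. Therefore
$f(u_2)\ge\lambda^{p-1}f(u_1)$ in $[0,r_*)$, and \eqref{int} gives $w_2\ge\lambda w_1$. So
$v_2-\lambda v_1$ is nonincreasing in $[0,r_*]$. This is impossible, because it vanishes at
the minimum point and is positive at $r_*$.
\end{proof}

Combining Propositions~\ref{slope}, \ref{radius} and \ref{below}, we obtain the separation
theorem.

\begin{thm}\label{separation}
Let $u_1,u_2$ be solutions, possibly for different values of $L$, with $u_1(0)<u_2(0)$. Then
$R_2<R_1$, and $u_2'(r)$ stays away from $0$ as $r\uparrow R_2$.
\end{thm}

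\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $u_1,u_2$ be solutions for the same $L\in(0,\infty]$, with $\alpha_1\le\alpha_2$. If
$\alpha_1<\alpha_2$, then $R_2<R_1\le L$ by Theorem~\ref{separation}. So $u_2$ is $C^1$ near
$R_2$ and vanishes in $[R_2,L)$. This gives $u_2'(R_2)=0$, contrary to the same theorem.
Hence $\alpha_1=\alpha_2$, and $u_1\equiv u_2$ by Lemmas~\ref{ivp} and \ref{shape}.
\end{proof}

\section{Concluding remarks and examples}\label{remarks}

The free boundary problem of \cite{GH} asks for a ball and a positive radial solution of
\eqref{pde} in it with $u=u'=0$ on the boundary. Theorem~\ref{separation} and
Lemma~\ref{ivp} show that there is at most one such pair.

The proof does not use the conditions $f(0)=0$ and $f\not\equiv0$ in $(0,u_0)$, nor the
Lipschitz condition at the point $u_0$ itself. Hypothesis $(f_3)$ enters through $\gamma>0$
and through Proposition~\ref{radius}. For ground states it can be dropped, by other
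arguments, when $K\equiv1$ \cite{ST} and in a weighted setting with $p=2$
\cite[Theorem 2]{CGH}. We do not recover those results here.

We close with some examples. The weights $K=r^\ell$ with $\ell>-p$ satisfy $(K_1)$. So do
the Matukuma weights $K=1/(1+r^\beta)$ with $0<\beta\le p$, for which
$\kappa=p-\beta r^\beta/(1+r^\beta)$. If $1<p\le2$ and $q>1$, then $f(s)=s^q-s$ satisfies
$(f_1)$--$(f_4)$: condition $(f_3)$ follows from convexity, and
$sf'/f=q+(q-1)/(s^{q-1}-1)$. Taking $p=2$ and $K\equiv1$ gives Kwong's theorem \cite{Kw} for
radial solutions in dimensions $n\ge3$. For any $p>1$ one may take $f(s)=(s-1)^q$ for
$s\ge1$, where $q\ge\max\{1,p-1\}$, with any continuous extension to $[0,1]$ allowed by
$(f_1)$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ivp}]
Let $\alpha=\alpha_1=\alpha_2$ and $N(r)=\max_{[0,r]}|u_1-u_2|$. Since $\alpha>u_0$, the
function $\log f$ is Lipschitz near $\alpha$. For small $r$ we therefore have
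$|\log(f(u_2)/f(u_1))|\le CN(r)$ in $[0,r]$. By \eqref{int}, the same bound holds for
$(p-1)|\log(w_2/w_1)|$ in $(0,r]$. As $N$ is bounded, it follows that
$|u_1'-u_2'|\le C'N(r)|u_1'|$ in $(0,r]$, with $C'$ independent of $r$. Integrating,
\[
N(r)\le C'N(r)\bigl(\alpha-u_1(r)\bigr),
\]
so $N(r)=0$ for small $r$. Thus $(t_1,W_1)=(t_2,W_2)$ for $s$ near $\alpha$. The system
\eqref{sys} is continuous in $s$ and $C^1$ in $(t,W)\in(0,\infty)^2$. By the uniqueness
theorem for ordinary differential equations, $t_1=t_2$ in all of $(0,\alpha)$.
\end{proof}

\end{document}
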